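\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{mathtools}
\usepackage[parfill]{parskip}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{namedtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\gensub}[1]{\langle #1\rangle}
\newcommand{\gasch}[1]{\mathcal G(#1)}
\DeclareMathOperator{\zent}{Z}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\hol}{Hol}

\title{A short proof of the Aivazidis--Sambale criterion for Gaschütz's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

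\begin{document}

\begin{abstract}
Gaschütz proved that the splitting of a finite group over an abelian normal
subgroup $N$ can be tested in any subgroup above $N$ of index coprime to
$\card{N}$. Aivazidis and Sambale recently determined all finite groups $N$
with this property. We give a short proof of their criterion. For
necessity, we embed the holomorph of $N$ in $(N\wr C_q)\rtimes\aut(N)$ and
intersect a complement with it. For sufficiency, we write down a
complement. The only theorem we use is that of Gaschütz.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Throughout, groups are finite. If $N\unlhd G$, then a \emph{complement} of
$N$ in $G$ is a subgroup which meets every coset of $N$ in exactly one
element. Our starting point is the following existence theorem for
complements.

\begin{namedtheorem}[Gaschütz \cite{Gaschuetz1952}]
Suppose that $N\le H\le G$, where $N$ is abelian and normal in $G$, and
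$[G:H]$ is coprime to $\card{N}$. If $N$ has a complement in $H$, then it
has one in $G$.
\end{namedtheorem}

Now let $N$ be any group. As in \cite{AS2026,Sambale2023},
\emph{Gaschütz's theorem holds for} $N$, in symbols $\gasch{N}$, if this
implication is true for all $N\le H\le G$ with $N\unlhd G$ and
$\gcd(\card{N},[G:H])=1$. Sambale established $\gasch{N}$ when the Sylow
subgroups of $N$ are abelian, and disproved it when the center $\zent(N)$
meets the commutator subgroup $N'$ non-trivially
\cite[Theorems~2 and~12]{Sambale2023}.\footnote{Numbers refer to the
journal version of \cite{Sambale2023}.} He also settled the metabelian and
the perfect case \cite[Corollary~14 and Theorem~15]{Sambale2023}.

The general answer is due to Aivazidis and Sambale. It involves the
holomorph $\hol(N)\coloneqq N\rtimes\aut(N)$. Whenever an element $g$
normalizes $N$, we write $\gamma_g$ for the automorphism
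$x\mapsto gxg^{-1}$ of $N$.

\begin{maintheorem}[Aivazidis--Sambale \cite{AS2026}]\label{thm:main}
For a group $N$, consider the normal subgroup
\[
D\coloneqq\bigl\{(d^{-1},\gamma_d):d\in N'\bigr\}
\]
of $\hol(N)$. Then $\gasch{N}$ holds if and only if $\zent(N)\cap N'=1$
and $ND/D$ has a complement in $\hol(N)/D$.
\end{maintheorem}

The proof in \cite{AS2026}, which is the only one we know of, has three
parts. The condition on the center is quoted from \cite{Sambale2023}, where
it is obtained from a central product. A second construction, by iterated
fiber products, reduces $\gasch{N}$ to a statement on extensions that split
modulo $N'$. Finally, all these extensions are shown to be pullbacks of
$\hol(N)/D$.

We replace these constructions by one semidirect product. Taken together,
the two conditions of Theorem~\ref{thm:main} say that some complement of
$N$ in $\hol(N)$ contains $D$. In Section~\ref{sec:embedding} we place
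$\hol(N)$ inside $G_q=(N\wr C_q)\rtimes\aut(N)$ in such a way that $N$ is
normal in $G_q$ and $D$ lies in the commutator subgroup of the base group
$N^q$. In Section~\ref{sec:proof} we see that every complement of $N$ in
$G_q$ contains this commutator subgroup. Intersecting with $\hol(N)$ then
yields both conditions at once. The converse follows from an explicit
formula for a complement.

Several ingredients are borrowed. The idea of using a cyclic shift of
coprime order to force $(N')^q$ into a complement, and of splitting the
subgroup of index $q$ by means of one coordinate, comes from
\cite[proof of Theorem~12]{Sambale2023}. Our argument with commuting
coordinates and the passage to $N/N'$ are as in
\cite[proof of Theorem~2.1]{AS2026}. If $\zent(N)=1$, then $G_q$ is
isomorphic to the subgroup of $\aut(N)\wr S_{q+1}$ used for perfect groups
in \cite[proof of Theorem~15]{Sambale2023}, and a related wreath product
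construction serves to study extensions of characters in
\cite{Sambale2026}. What we add is that $G_q$ decides $\gasch{N}$ for
every $N$, whatever its center, and that the criterion can be read off from
a subgroup of $G_q$.

Section~\ref{sec:example} is not needed for Theorem~\ref{thm:main}. There
we check by hand that $\gasch{N}$ fails for
$N=(C_3^2\rtimes Q_8)\times C_2$, which was done by computer in
\cite{AS2026}.

\section{An embedding of the holomorph}\label{sec:embedding}

Fix a group $N$ and an integer $q>1$ coprime to $\card{N}$. We abbreviate
$A\coloneqq\aut(N)$ and multiply in $\hol(N)$ by the rule
$(x,\alpha)(y,\beta)=(x\alpha(y),\alpha\beta)$. Let $V\coloneqq N^q$, and
let $\delta(x)\coloneqq(x,\ldots,x)\in V$ for $x\in N$. The group $A$ acts
on $V$ coordinatewise, and a cyclic group $\gensub{\sigma}$ of order $q$
acts by shifting the coordinates cyclically. These actions commute, so we
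can form
\[
G_q\coloneqq V\rtimes\bigl(A\times\gensub{\sigma}\bigr),
\qquad
H_q\coloneqq V\rtimes A .
\]
We regard $V$, $A$ and $\gensub{\sigma}$ as subgroups of $G_q$. Note that
$[G_q:H_q]=q$.

\begin{lemma}\label{lem:embedding}
The group $\hol(N)=N\rtimes A$ can be identified with a subgroup of $H_q$
such that
\begin{enumerate}
\item\label{item:normal} $N$ is normal in $G_q$ and centralizes $\sigma$;
\item\label{item:D} $D=\delta(N')\le V'$;
\item\label{item:H} $N$ has a complement in $H_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in N$ let
\[
\widehat{x}\coloneqq\delta(x)^{-1}\gamma_x\in H_q .
\]
The elements $\delta(x)$ and $\gamma_x$ induce the same automorphism of
$V$, and both commute with $\sigma$. So $\widehat{x}$ centralizes $V$ and
$\sigma$. For $x,y\in N$ and $\alpha\in A$ we get
\[
\widehat{x}\,\widehat{y}
=\delta(y)^{-1}\,\widehat{x}\,\gamma_y
=\delta(xy)^{-1}\gamma_{xy}
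=\widehat{xy},
\qquad
\alpha\,\widehat{x}\,\alpha^{-1}=\widehat{\alpha(x)} .
\]
Thus $(x,\alpha)\mapsto\widehat{x}\alpha$ is a homomorphism
$\hol(N)\to H_q$. If $\widehat{x}\alpha=1$, then its $V$-component
$\delta(x)^{-1}$ is trivial, whence $x=1$ and $\alpha=1$. This gives the
identification, under which $N=\{\widehat{x}:x\in N\}$.

We have just seen that $N$ is centralized by $V$ and $\sigma$ and
normalized by $A$, which proves \ref{item:normal}. The pair
$(d^{-1},\gamma_d)$ becomes $\delta(d)\gamma_d^{-1}\gamma_d=\delta(d)$, and
$V'=(N')^q$. This proves \ref{item:D}. Finally,
$(1\times N^{q-1})\rtimes A$ has index $\card{N}$ in $H_q$ and contains
$\widehat{x}$ only for $x=1$, which proves \ref{item:H}.
\end{proof}

Incidentally, $D=\delta(N')$ is centralized by $N$ and normalized by $A$,
so it is indeed a normal subgroup of $\hol(N)$.

\section{Proof of the main theorem}\label{sec:proof}

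We keep the notation and the identification of
Section~\ref{sec:embedding}. The cycle of implications below also recovers
the equivalence of \ref{item:gasch} and \ref{item:derived}, which was first
proved in \cite[Theorem~2.1]{AS2026}.

\begin{theorem}\label{thm:cycle}
The following statements are equivalent.
\begin{enumerate}
\item\label{item:gasch} Gaschütz's theorem holds for $N$.
\item\label{item:test} $N$ has a complement in $G_q$.
\item\label{item:hol} $N$ has a complement in $\hol(N)$ which contains $D$.
\item\label{item:derived} Whenever $N\unlhd G$ and $G/N'$ splits over
      $N/N'$, the group $G$ splits over $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{item:gasch}$\Rightarrow$\ref{item:test}. By
Lemma~\ref{lem:embedding}, $N$ is normal in $G_q$ and has a complement in
the subgroup $H_q$, whose index $q$ is coprime to $\card{N}$.

\ref{item:test}$\Rightarrow$\ref{item:hol}. Let $M$ be a complement of $N$
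in $G_q$, and pick $n\in N$ with $n\sigma\in M$. Then
$n^q=(n\sigma)^q\in N\cap M=1$. As $q$ is coprime to $\card{N}$, we have
$n=1$, that is, $\sigma\in M$. Since $G_q=MN$ and $N$ centralizes $\sigma$,
the normal closure $S$ of $\sigma$ in $G_q$ lies in $M$.

The $q$ direct factors of $V$ commute with one another, and they all have
the same image in $G_q/S$, because $\sigma$ permutes them transitively. As
$q>1$, the image of $V$ in $G_q/S$ is abelian. Hence
\[
D\le V'\le S\le M .
\]
So $M\cap\hol(N)$ contains $D$. It is a complement of $N$ in $\hol(N)$,
since $M$ meets every coset of $N$ exactly once.

\ref{item:hol}$\Rightarrow$\ref{item:derived}. Let $K$ be a complement as
in \ref{item:hol}. For each $\alpha\in A$ there is a unique
$\varphi(\alpha)\in N$ with $(\varphi(\alpha),\alpha)\in K$. Since $K$ is a
subgroup containing $D$,
\begin{equation}\label{eq:phi}
\varphi(\alpha\beta)=\varphi(\alpha)\,\alpha(\varphi(\beta)),
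\qquad
\varphi(\gamma_d)=d^{-1}
\qquad(\alpha,\beta\in A,\ d\in N').
\end{equation}
Let $N\unlhd G$, let $L/N'$ be a complement of $N/N'$ in $G/N'$, and define
\[
s\colon L\to G,\qquad s(l)\coloneqq\varphi(\gamma_l)\,l .
\]
By \eqref{eq:phi},
$s(lm)=\varphi(\gamma_l)\cdot l\varphi(\gamma_m)l^{-1}\cdot lm=s(l)s(m)$
for $l,m\in L$. So $s(L)$ is a subgroup, and $Ns(L)=NL=G$. If $s(l)\in N$,
then $l\in N\cap L=N'$ and therefore $s(l)=l^{-1}l=1$. Thus $s(L)$ is a
complement of $N$ in $G$.

\ref{item:derived}$\Rightarrow$\ref{item:gasch}. Let $N\le H\le G$ with
$N\unlhd G$ and $\gcd(\card{N},[G:H])=1$. If $C$ is a complement of $N$ in
$H$, then $CN'/N'$ is a complement of the abelian group $N/N'$ in $H/N'$.
By Gaschütz's theorem, $G/N'$ splits over $N/N'$, and \ref{item:derived}
applies.
\end{proof}

It remains to restate \ref{item:hol} modulo $D$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
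In $\hol(N)$ we have $N\cap D=\zent(N)\cap N'$, because $\gamma_d=1$ means
$d\in\zent(N)$. Let $D\le K\le\hol(N)$ with $NK=\hol(N)$. By Dedekind's
law, $ND\cap K=(N\cap K)D$. So $K/D$ is a complement of $ND/D$ if and only
if $N\cap K=N\cap D$. Consequently, $N\cap K=1$ if and only if
$\zent(N)\cap N'=1$ and $K/D$ is a complement of $ND/D$. The two conditions
of Theorem~\ref{thm:main} together are therefore equivalent to
Theorem~\ref{thm:cycle}\ref{item:hol}, and hence to $\gasch{N}$.
\end{proof}

The proof shows that if $\gasch{N}$ fails, then $N\le H_q\unlhd G_q$ is a
counterexample with $G_q/H_q\cong C_q$, for every $q>1$ coprime to
$\card{N}$.

\section{Sambale's problem without a computer}\label{sec:example}

Sambale \cite[Problem~18]{Sambale2023} asked whether $\gasch{N}$ holds for
the group $N=(C_3^2\rtimes Q_8)\times C_2$ of order $144$. The negative
answer in \cite[Section~4]{AS2026} rests on a GAP calculation. The
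equations \eqref{eq:phi} give it directly, and they show that the subgroup
$C_3^2$ plays no role.

\begin{proposition}
Let $Q_8$ act on an arbitrary group $R$. Then Gaschütz's theorem fails for
$N\coloneqq(R\rtimes Q_8)\times\gensub{z}$, where $z$ has order $2$.
\end{proposition}

\begin{proof}
Choose $x\in Q_8$ of order $4$ and a homomorphism
$\chi\colon N\to\gensub{z}$ with $\chi(x)=z$ and
$R\gensub{z}\le\ker\chi$. Then $\lambda(n)\coloneqq n\chi(n)$ defines an
automorphism of $N$ of order $2$. It commutes with $\gamma_x$, since
$\lambda\gamma_x\lambda^{-1}=\gamma_{xz}=\gamma_x$. Both automorphisms act
on $P\coloneqq N/R=Q_8\times\gensub{z}$. The center
$\zent(P)=\gensub{x^2,z}$ is fixed pointwise by $\lambda$, and it contains
every element of $P$ whose square lies in $\gensub{z}$.

If $\gasch{N}$ holds, then Theorem~\ref{thm:cycle} provides a map $\varphi$
satisfying \eqref{eq:phi}. Let $a,b\in P$ be the images of
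$\varphi(\gamma_x)$ and $\varphi(\lambda)$. Note that $x^2\in N'$. Applying
$\varphi$ to the relations $\lambda^2=1$, $\gamma_x^2=\gamma_{x^2}$ and
$\lambda\gamma_x=\gamma_x\lambda$, we obtain
\[
b\,\lambda(b)=1,\qquad
a\,xax^{-1}=x^{-2},\qquad
b\,\lambda(a)=a\,xbx^{-1}
\]
in $P$. By the first equation $b^2\in\gensub{z}$, so $b$ is central. The
third equation now reads $\lambda(a)=a$. By the second, $(ax)^2=1$, so
$\lambda$ fixes $ax$ as well. Hence $\lambda$ fixes $x$, contrary to
$\lambda(x)=xz$.
\end{proof}

\end{document}
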